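\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\rm\bf Definition}
\newtheorem{remark}[theorem]{\rm\bf Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\n}{\mathfrak n}
\newcommand{\nb}{\bar{\mathfrak n}}
\newcommand{\C}{\mathbb C}
\newcommand{\bV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\title[Higher symmetries on parabolic geometries]
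{Higher symmetries of invariant differential operators on parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the higher symmetries of the invariant differential operators
between density bundles on flat parabolic geometries of every type, under a
non-degeneracy condition on the symbol which is automatic for maximal
parabolics. For all maximal parabolics, and for the CR invariant powers of the
sub-Laplacian in dimension at least 5, every local symmetry comes from a global
twisted differential operator on the complex flag manifold, and we describe the
symmetry algebra explicitly. In the $|1|$-graded and CR cases it is a quotient
of the enveloping algebra. This fails in quaternionic contact geometry, where
the sub-Laplacian has second order symmetries that are not polynomials in the
infinitesimal automorphisms. We also prove a finiteness theorem for operators
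between arbitrary irreducible bundles, and a sharp bound for the number of
symmetries on curved geometries.
\end{abstract}

\maketitle

\section{Introduction}

A differential operator $S$ is called a symmetry of a differential operator $D$
when $DS=S'D$ for some $S'$. Symmetries act on the solutions of $D$, and they
form an algebra. If $D$ is invariant under a Lie algebra $\g$ of vector fields,
then any polynomial in the Lie derivatives along $\g$ is a symmetry. The basic
problems are to decide whether there are others, and to find the algebra.
Eastwood \cite{Ea} solved both for the Laplacian in dimension $n\geq3$, where
the algebra is a quotient of $U(\mathfrak{so}(n+2))$. Eastwood and Leistner
\cite{EL} treated $\Delta^2$. Gover and \v Silhan \cite{GS} treated all powers
$\Delta^k$, and thereby the GJMS operators of conformally flat manifolds; see
also \cite{BG,Mi,LS2}.

Conformal structures belong to the large family of parabolic geometries
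\cite{CS}, and it was proposed in \cite{GS} that symmetries be studied
throughout this family. The main difficulty is completeness, which in \cite{GS}
rests on a combinatorial analysis special to $\Delta^k$. Outside conformal
geometry the results known to us concern particular operators. Vlas\'akov\'a
\cite{Vl} treated the CR sub-Laplacian, and Somberg and \v Silhan \cite{SS} the
symplectic Dirac operator. After a Fourier transform, the work of Levasseur and
Stafford \cite{LS1} gives the symmetries with polynomial coefficients of the
classical determinant operators.

Here we treat all parabolic geometries at once. The main result, Theorem
\ref{main}, gives the symmetries of every non-degenerate invariant operator
between density bundles. When the parabolic is maximal no hypothesis on the
operator is needed, and Theorem \ref{alg} then gives the symbols of the
symmetries, their decomposition under $\g$, and the relations among them. The
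same methods settle all CR invariant powers of the sub-Laplacian in dimension
at least 5, see Theorem \ref{cr}. The conformal pattern does not always
persist. By Theorem \ref{qc} the quaternionic contact sub-Laplacian has
symmetries outside the image of $U(\g)$, so that a construction from Lie
derivatives, such as that of \cite{GS}, cannot be complete in general. Theorem
\ref{finite} deals with arbitrary irreducible bundles, and Theorem \ref{curved}
with curved structures.

The proof of the main result has two steps. First, the equation $DS=S'D$ is
itself an invariant system. We show that it has finite type by ruling out
exponential solutions, and this forces local symmetries to extend to the complex
flag manifold $X$. Second, the characteristic hypersurface of $D$ is contracted
by the moment map of $T^*X$. This forces every global differential operator to
be a symmetry.

The closest precedent for the first step is a theorem of Joseph \cite{Jo}: the
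$\mathfrak b$-finite endomorphisms of a rigid simple highest weight module are
$\g$-finite. Our non-degeneracy condition is modelled on his rigidity, but we
need smooth coefficients and modules that are not simple. The passage from
symmetries of $\Delta^k$ to $\g$-finite endomorphisms appears in \cite{LS2}. The
second step uses the theory of differential operators on flag manifolds
\cite{BB,Br}. We do not classify the symmetries of degenerate operators. For
bundles of higher rank we identify the algebra, but do not decide in general
whether $\g$ generates it.

\section{The main theorems}

\subsection{Symmetries and triviality}
All bundles are complex, and differential operators are linear, of finite order,
with smooth coefficients. Let $D:\cV\to\cW$ be such an operator. A
\emph{symmetry} of $D$ is an operator $S:\cV\to\cV$ such that $DS=S'D$ for some
$S':\cW\to\cW$. It is \emph{trivial} if $S=TD$ for some $T:\cW\to\cV$. We write
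$\cS(D)$ for the algebra of symmetries modulo trivial ones.

\subsection{Invariant operators on the flat model}
Let $\g=\bigoplus\g_i$ be the complexification of a graded real semisimple Lie
algebra in which $\g_{-1}$ generates $\nb=\bigoplus_{i<0}\g_i$. Put $\fl=\g_0$,
$\n=\bigoplus_{i>0}\g_i$ and $\p=\fl\oplus\n$. Let $G$ be the simply connected
complex group of $\g$, with subgroups $L\subset P$, and let $X=G/P$. Fix a
Cartan subalgebra in $\fl$ and a Borel subalgebra of $\g$ between it and $\p$.
We say \emph{$P$ is maximal} if $\g$ is simple and $\p$ is a maximal parabolic
subalgebra.

A flat parabolic geometry of this type is locally isomorphic to the real
nilpotent group whose complexified Lie algebra is $\nb$. We work on a connected
open neighbourhood $\Omega$ of the identity $e$ in this group. The algebra
$R=U(\nb)$ acts on functions by left invariant operators. It is graded by
\emph{weighted order}, with $\g_{-i}$ of weighted order $i$. Let
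$\cS_r(D)\subset\cS(D)$ consist of the classes of symmetries of weighted order
at most $r$. We say $D$ has \emph{finite type} if every $\cS_r(D)$ is finite
dimensional.

For a finite dimensional $\p$-module $V$, let $\cV$ be the homogeneous bundle
with fibre $V^*$, and put $M(V)=U(\g)\otimes_{U(\p)}V=R\otimes V$. The
$\g$-invariant operators $D:\cV\to\cW$ correspond to the $\g$-homomorphisms
$\varphi:M(W)\to M(V)$. We consider operators of positive order, and put
\[
N=M(V)/\varphi(M(W)).
\]
The associated variety $Y\subset(\g/\p)^*\cong\n$ of $N$ is a $P$-stable cone.
It is the fibre of the characteristic variety of $D$. The module $N$ is
\emph{pure} if all its non-zero $R$-submodules have Gelfand--Kirillov dimension
$\dim Y$. For a simple root $\alpha$ which is not a root of $\fl$, let
$\n_\alpha\subset\n$ be the sum of the positive root spaces whose root involves
$\alpha$.

\begin{definition}
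The operator $D$ is \emph{non-degenerate} if $N$ is pure and no irreducible
component of $Y$ is invariant under translation by one of the spaces
$\n_\alpha$.
\end{definition}

When $P$ is maximal this says that $N$ is pure and $Y\neq\n$. It then holds for
every determined operator, meaning that $\dim V=\dim W$ and $\varphi$ is
injective; see Remark \ref{det}. Write $\cL(N,N)$ for the algebra of linear
endomorphisms of $N$ on which the adjoint action of $\g$ is locally finite.

\begin{theorem}\label{finite}
Let $D$ be a non-degenerate invariant operator between irreducible bundles. Then
$D$ has finite type, every class in $\cS(D)$ has a representative with
polynomial coefficients, and
\[
\cS(D)\cong\cL(N,N)^{\rm op}.
\]
In particular $\cS(D)$ is independent of $\Omega$, and is a finitely generated
module over $U(\g)$, acting by Lie derivatives. If $\g$ is simple and
$|1|$-graded then, conversely, every invariant operator of finite type between
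irreducible bundles is non-degenerate.
\end{theorem}

Thus, for non-degenerate $D$, asking whether $\g$ generates $\cS(D)$ is exactly
Kostant's problem \cite{Maz} for $N$.

\subsection{Operators on densities}
For a character $\lambda$ of $\p$ we write $\cE_\lambda$ and $M(\lambda)$ for
the bundle and the module determined by $V=\C_\lambda$. Let
$D:\cE_\lambda\to\cE_\mu$ be invariant. For maximal $P$ these operators were
classified by Matumoto \cite{Ma}, but we shall not need the list. The operator
$D$ is given by an element $p\in R$. Its ordinary principal symbol
$\sigma\in S(\nb)=\C[\n]$ is a $P$-semi-invariant of weight $-\nu$, where
\[
\nu=\lambda-\mu .
\]
Let $Z\subset T^*X$ be the hypersurface defined by $\sigma$, with its scheme
structure.

Here $N=R/Rp$ is pure and $Y=\{\sigma=0\}$. So $D$ is non-degenerate precisely
when each simple root outside $\fl$ occurs in the weight of each irreducible
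factor of $\sigma$. Some such condition is needed for finite type. If a simple
root outside $\fl$ occurs in no factor, then $D$ differentiates only along the
fibres of a map from $X$ to a smaller flag manifold, and all functions pulled
back from the base are symmetries.

Let $\cD_{\lambda\to\mu}$ be the sheaf on $X$ of algebraic differential
operators from $\cE_\lambda$ to $\cE_\mu$. It is the homogeneous sheaf with
fibre $\Hom(\C_\mu,M(\lambda))$, and so is defined whenever $\lambda-\mu$ is
integral. Put $\cA_\lambda=H^0(X,\cD_{\lambda\to\lambda})$. This is the algebra
of global twisted differential operators, and its elements restrict to operators
on $\Omega$.

\begin{theorem}\label{main}
Let $D:\cE_\lambda\to\cE_\mu$ be an invariant operator on a flat parabolic
geometry of any type. Then every element of $\cA_\lambda$ is a symmetry of $D$.
If $D$ is non-degenerate, there is an exact sequence of $\g$-modules
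\[
0\to H^0(X,\cD_{\mu\to\lambda})\xrightarrow{\,T\mapsto TD\,}\cA_\lambda
\to\cS(D)\to H^1(X,\cD_{\mu\to\lambda})\to0 .
\]
\end{theorem}

\subsection{Algebraic structure}
For an irreducible finite dimensional $\g$-module $F$, let $m_F(\kappa)$ be the
multiplicity of the one dimensional $\fl$-module $\C_\kappa$ in $F$.

\begin{theorem}\label{alg}
Let $D:\cE_\lambda\to\cE_\mu$ be non-degenerate, with $\nu$ dominant. Both
conditions are automatic when $P$ is maximal. Then the following hold.

{\rm(i)} The map $\cA_\lambda\to\cS(D)$ is onto. For the filtration by ordinary
order, principal symbols give an algebra isomorphism
$\gr\cS(D)\cong H^0(Z,\cO_Z)$.

{\rm(ii)} The multiplicity of $F$ in $\cS(D)$ is $m_F(0)-m_F(-\nu)$.

{\rm(iii)} If $P$ is maximal, the kernel of $\cA_\lambda\to\cS(D)$ is generated
by the operators $\phi D$, with $\phi$ in the irreducible $\g$-module
$H^0(X,\cE_\nu)$.

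{\rm(iv)} If $\g$ is $|1|$-graded, or of type $A$, then $U(\g)\to\cS(D)$ is
onto.
\end{theorem}

For $\Delta^k$ we have $\nu=2k\varpi_1$, where $\varpi_i$ denote the fundamental
weights. The functions on $Z$ are then the generalised conformal Killing tensors
of \cite{GS}. Part (ii) gives one copy of each two-row Young diagram $(j+2i,j)$
with $i<k$, and the generators in (iii) are the relation of degree $2k$ found
there. The theorem applies equally to all powers of the determinant and Pfaffian
operators, and of the cubic operator of type $E_7$.

\subsection{Sub-Laplacians}
For CR structures of dimension $2n+1$ we have $\g=\mathfrak{sl}(n+2)$, and $P$
is not maximal.

\begin{theorem}\label{cr}
Let $n\geq2$, and let $D$ be any of the CR invariant $k$th powers of the
sub-Laplacian \cite{GG} on the flat model, in any signature. Then $\cS(D)$ is a
quotient of $U(\g)$. Its irreducible constituents have highest weights
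\[
(a,b,0,\dots,0,-d,-c),\qquad a\geq b\geq0,\quad c\geq d\geq0,\quad a+b=c+d .
\]
Such a module occurs once for each integer $j$ with $0\leq j<k$ and
\[
|(a-b)-(c-d)|\leq 2j\leq (a-b)+(c-d).
\]
\end{theorem}

For quaternionic contact structures of dimension $4n+3$ we have
$\g=\mathfrak{sp}(2n+4,\C)$, and $P$ is maximal. The sub-Laplacian $\Delta$ of
the quaternionic Heisenberg group is invariant; it is the flat quaternionic
contact Yamabe operator \cite{IMV}. It is a sum $\Delta_1+\dots+\Delta_n$ of
commuting operators, one for each quaternionic coordinate. Write $F_\alpha$ for
the irreducible $\g$-module whose highest weight is the partition $\alpha$.

\begin{theorem}\label{qc}
Let $n\geq2$. Then $\cS(\Delta)=\bigoplus F_\alpha$, summed over the partitions
$\alpha=(\alpha_1,\alpha_2,\alpha_3,\alpha_4)$ whose four entries have the same
parity. The image of $U(\g)$ is the sum of the terms with even entries. The
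algebra $\cS(\Delta)$ is generated by $\g$ and the module $F_{(1,1,1,1)}$ of
second order symmetries. This module contains $\Delta_1$. In particular
$\Delta_1$ is not a polynomial in the infinitesimal automorphisms, even modulo
trivial symmetries.
\end{theorem}

\subsection{Curved geometries}
Curvature can obstruct symmetries, as is known for second order symmetries of
the conformal Laplacian \cite{MRS}. It cannot increase their number.

\begin{theorem}\label{curved}
Let $D$ be a non-degenerate invariant operator between density bundles. On a
connected manifold with a regular parabolic geometry of the same type, let
$\tilde D$ be any operator between the corresponding bundles with the same
weighted order and weighted principal symbol as $D$. Then
$\dim\cS_r(\tilde D)\leq\dim\cS_r(D)<\infty$ for every $r$.
\end{theorem}

This covers the GJMS operators on arbitrary conformal manifolds of dimension at
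least 3, and their analogues on non-degenerate CR manifolds of dimension at
least 5.

\section{Homogeneous bundles and induced modules}

\subsection{The symmetry equation}
Let $A$ be a $\p$-module which is a union of finite dimensional submodules. The
sections over $\Omega$ of the bundle with fibre $A$ form a $\g$-module
$\Gamma(A)=C^\infty(\Omega)\otimes A$, on which $\nb$ acts by right invariant
vector fields. For a finite dimensional $\g$-module $F$, evaluation at $e$ gives
the Frobenius isomorphism
\begin{equation}\label{frob}
\Hom_\g(F,\Gamma(A))\cong\Hom_\p(F,A).
\end{equation}
Its inverse associates to $f$ and $a\in F$ the section $x\mapsto f(x^{-1}a)$.
Hence $\g$-finite sections are polynomial. If $A$ integrates to $P$, they are
exactly the elements of $H^0(X,G\times_PA)$.

The operators from $\cV$ to a bundle $\mathcal U$ form the module
$\Gamma(\Hom(U,M(V)))$, with $\g$ acting by commutators with Lie derivatives.
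Composition on the right with $D$ is induced by $\varphi$. So, modulo operators
of the form $TD$, we obtain $\Gamma(\Hom(U,N))$. Composition on the left with
$D$ induces a $\g$-homomorphism
\begin{equation}\label{delta}
\delta:\Gamma(\Hom(V,N))\to\Gamma(\Hom(W,N)),\qquad \ker\delta=\cS(D).
\end{equation}
Let $R$ act on $C^\infty(\Omega)\otimes N$ by the Leibniz rule. A section
$s:V\to C^\infty(\Omega)\otimes N$ extends uniquely to an $R$-linear map on
$M(V)$, and $\delta s$ is the composite of this map with $\varphi$. Therefore
\begin{equation}\label{hom}
\cS(D)=\Hom_R(N,C^\infty(\Omega)\otimes N).
\end{equation}

\begin{lemma}\label{fin}
The subalgebra of $\g$-finite elements of $\cS(D)$ is isomorphic to
$\cL(N,N)^{\rm op}$.
\end{lemma}

\begin{proof}
Evaluating \eqref{hom} at $e$ sends a symmetry $S$ to an endomorphism $S_e$ of
$N$. This is induced by composition on the right with $S$, so $S\mapsto S_e$
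reverses products.

By \eqref{frob}, the $\g$-maps $F\to\Gamma(\Hom(V,N))$ correspond to the
$\p$-maps $F\otimes V\to N$, and hence to the $\g$-maps
$f:F\otimes M(V)\to N$. The $R$-linear map on $M(V)$ determined by $a\in F$
sends $v$ to the function $x\mapsto f(x^{-1}a\otimes v)$. It factors through $N$
for all $a$ exactly when $f$ factors through $F\otimes N$. Thus $S\mapsto S_e$
induces isomorphisms
\[
\Hom_\g(F,\cS(D))\cong\Hom_\g(F\otimes N,N)=\Hom_\g(F,\cL(N,N))
\]
for all $F$.
\end{proof}

The same argument identifies $H^0(X,\cD_{\lambda\to\mu})$ with the space of
$\g$-finite linear maps $M(\mu)\to M(\lambda)$, again reversing composition.

\subsection{The cotangent bundle}
For an integral character $\kappa$, let $\cO(\kappa)$ be the pull-back of
$\cE_\kappa$ to $T^*X$. The moment map $T^*X\to\g^*$ is projective and
generically finite, and its image lies in the nilpotent cone. We use two known
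facts \cite{BB,Br}. For dominant $\kappa$,
\begin{gather}
H^i(T^*X,\cO(\kappa))=0\quad\text{for }i>0,\label{van}\\
\dim\Hom_G\big(F,H^0(T^*X,\cO(\kappa))\big)=m_F(-\kappa).\label{mult}
\end{gather}
The first is Grauert--Riemenschneider vanishing, since $T^*X$ has trivial
canonical bundle and $\cO(\kappa)$ is globally generated. The second then
follows because the equivariant Euler characteristic of $\cO(\kappa)$ is that of
the corresponding line bundle on the affine variety $G/L$.

Filter $\cD_{\lambda\to\mu}$ by the subsheaves $\cD^j_{\lambda\to\mu}$ of
operators of ordinary order at most $j$. The associated graded sheaf is the
direct image of $\cO(\mu-\lambda)$. So if $\mu-\lambda$ is dominant, the sheaves
$\cD^j_{\lambda\to\mu}$ and $\cD_{\lambda\to\mu}$ have no higher cohomology, and
\begin{equation}\label{gr}
\gr H^0(X,\cD_{\lambda\to\mu})=H^0(T^*X,\cO(\mu-\lambda)).
\end{equation}
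In particular $\gr\cA_\lambda=H^0(T^*X,\cO)$ for every $\lambda$.

\section{A construction of symmetries}

In this section $D:\cE_\lambda\to\cE_\mu$ is any invariant operator. We regard
its symbol $\sigma$ as a $G$-invariant section of $\cO(-\nu)$. The construction
rests on the following division property.

\begin{lemma}\label{div}
Every element of $H^0(X,\cD_{\lambda\to\mu})$ has the form $AD$ with
$A\in\cA_\mu$.
\end{lemma}

\begin{proof}
Let $d=\dim X$ and $C=\operatorname{Spec}H^0(T^*X,\cO)$. By Stein factorisation
$C$ is normal of dimension $2d$, the map $T^*X\to C$ is proper and birational,
and $C\to\g^*$ is finite. The image of $Z$ in $\g^*$ is a finite union of
nilpotent orbits, each of dimension at most $2d-1$. Coadjoint orbits have even
dimension. Hence the image of $Z$ in $C$ has codimension at least two.

Now let $\tau$ be a global section of $\cO(-\nu)$. The function $\tau/\sigma$ is
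regular away from $Z$. As a rational function on $C$ it is therefore regular in
codimension one, and so it is regular by normality.

Apply this to the principal symbol $\tau$ of an operator
$B\in H^0(X,\cD_{\lambda\to\mu})$. By \eqref{gr}, $\tau/\sigma$ is the principal
symbol of some $A\in\cA_\mu$. Then $B-AD$ has lower order than $B$, and we
conclude by induction.
\end{proof}

Let $\cN=\cD_{\lambda\to\lambda}/\cD_{\mu\to\lambda}D$. This is the homogeneous
sheaf with fibre $\Hom(\C_\lambda,N)$.

\begin{proposition}\label{cons}
Every element of $\cA_\lambda$ is a symmetry of $D$. Moreover the $\g$-finite
part of $\cS(D)$ is the whole of $H^0(X,\cN)$.
\end{proposition}

\begin{proof}
If $S\in\cA_\lambda$, then $DS=S'D$ by Lemma \ref{div}. For the second claim,
put $\cN'=\cD_{\lambda\to\mu}/\cD_{\mu\to\mu}D$. The $\g$-finite parts of the
source and target of the map $\delta$ in \eqref{delta} are $H^0(X,\cN)$ and
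$H^0(X,\cN')$. Since $R$ is a domain, composition with $D$ is injective. So
there is an exact sequence
\[
\cA_\mu\to H^0(X,\cD_{\lambda\to\mu})\to H^0(X,\cN')\to
H^1(X,\cD_{\mu\to\mu}).
\]
The first map is onto by Lemma \ref{div}, and the last group is zero by
\eqref{van}. Thus $H^0(X,\cN')=0$, and $\delta$ vanishes on $H^0(X,\cN)$.
\end{proof}

\section{Classification of symmetries}

We now show that, for a non-degenerate operator, all local symmetries are
$\g$-finite. Here $V$ and $W$ are arbitrary irreducible $\p$-modules. The module
$N$ is graded by weighted order, and each $N_{\leq r}$ is a finite dimensional
$\p$-submodule. If $D$ has weighted order $k$, then $\delta$ restricts to
\[
\delta_r:\Gamma(\Hom(V,N_{\leq r}))\to\Gamma(\Hom(W,N_{\leq r+k})),
\qquad\ker\delta_r=\cS_r(D).
\]
This is an invariant differential operator between homogeneous bundles of finite
rank. It therefore corresponds to a homomorphism of induced modules. Let $K_r$
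be the cokernel. It lies in the BGG category $\cO$ and is finitely generated
over $R$. For any $R$-submodule $\mathcal F\subset C^\infty(\Omega)$, the
solutions of $\delta_rs=0$ with coefficients in $\mathcal F$ are the elements of
$\Hom_R(K_r,\mathcal F)$.

The characters $\eta$ of $\nb$ are identified with the elements of
$\g_1\subset\n$. Each integrates to an exponential function on $\Omega$, which
spans an $R$-module $\C_\eta$. The next lemma says that an invariant system
which is not of finite type has an exponential solution.

\begin{lemma}\label{exp}
Let $K$ be an infinite dimensional module in category $\cO$ which is finitely
generated over $R$. Then $\Hom_R(K,\C_\eta)\neq0$ for some character
$\eta\neq0$.
\end{lemma}

\begin{proof}
Put $\mathfrak c=[\nb,\nb]$. Then $K/\mathfrak cK$ is finitely generated over
the polynomial ring $S(\nb/\mathfrak c)$. If it is infinite dimensional, its
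support contains a point $\eta\neq0$, and we are done.

Using a composition series, choose a submodule $K'$ of finite codimension in $K$
which has an infinite dimensional simple quotient $K''$. The kernel of
$K'/\mathfrak cK'\to K/\mathfrak cK$ is a quotient of the finite dimensional
space $H_1(\mathfrak c,K/K')$. So it suffices to show that
$K''/\mathfrak cK''$ is infinite dimensional.

Let $\kappa$ be the highest weight of $K''$. As $K''$ is infinite dimensional,
there is a simple root $\alpha$ such that $\kappa-j\alpha$ is a weight for every
$j\geq0$. Each root of $\mathfrak c$ is negative and involves at least two
simple roots. Hence none of these weights occurs in $\mathfrak cK''$.
\end{proof}

It remains to exclude exponential symmetries. When $\nb$ is abelian, such a
symmetry is a map from $N$ to a translate of $N$, and one compares supports. For
general $\nb$ the ordinary filtration does not see the translation. We replace
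it by a filtration of the kind used by Kazhdan and Kostant in the study of
Whittaker vectors.

\begin{proposition}\label{noexp}
If $D$ is non-degenerate and $\eta\neq0$, then
\[
\Hom_R(N,\C_\eta\otimes N)=0.
\]
\end{proposition}

\begin{proof}
Filter $R$ by ordinary order. We first choose a good filtration of $N$ by graded
subspaces such that $\gr N$ is unmixed, that is, all its associated primes have
dimension $\dim Y$. For densities the filtration by ordinary order will do,
since $\gr N=S(\nb)/(\sigma)$. In general we use the following standard
construction \cite[Appendix IV]{Bj}, which respects the grading. Let $c$ be the
codimension of $Y$, and put $N^\dagger=\Ext^c_R(N,R)$. By purity $N$ embeds in
$\Ext^c_R(N^\dagger,R)$. A filtered graded free resolution of $N^\dagger$ gives
this module a good filtration. Since the lower Ext groups vanish, the associated
graded module embeds in $\Ext^c_{S(\nb)}(\gr N^\dagger,S(\nb))$, which is
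unmixed. We give $N$ the induced filtration.

Now regrade. If an element of $R$ or $N$ is homogeneous of weighted order $w$
and has filtration degree exactly $j$, give it degree $j-w$. The degree of a
general element is the maximum over its homogeneous components. Write $R^{(i)}$
and $N^{(i)}$ for the spaces of elements of degree at most $i$. The associated
graded objects are still $S(\nb)$ and $\gr N$. Since the filtration was good,
there are finitely many homogeneous $v_a\in N$, of degrees $d_a$, such that
\[
N^{(i)}=\sum_aR^{(i-d_a)}v_a\qquad\text{for all }i\in\mathbb Z.
\]

Let $t$ be the automorphism of $R$ with $t(y)=y+\eta(y)$ for $y\in\nb$. The
elements of $\g_{-i}$ have degree $1-i$, and $\eta$ vanishes on them for
$i\geq2$. So $t$ preserves the new filtration, and on $S(\nb)=\C[\n]$ it induces
translation by $\eta$.

Suppose that $\psi:N\to N$ is non-zero and satisfies $\psi(uv)=t(u)\psi(v)$ for
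$u\in R$, $v\in N$. Let $h$ be the maximum of $\deg\psi(v_a)-d_a$. Then
$\psi(N^{(i)})\subset N^{(i+h)}$ for all $i$. The induced map
$\gr N\to\gr N$ is non-zero, by the choice of $h$. Its image is a submodule
supported in $Y-\eta$. Since $\gr N$ is unmixed, the support of this submodule
contains a component $Y'$ of $Y$. Thus $Y'+\eta$ is also a component $Y''$ of
$Y$. Both $Y'$ and $Y''$ are cones, so $Y'+z\eta=Y''$ for all $z\neq0$. It
follows that $Y'$ is invariant under translation by $\C\eta$.

The $\xi\in\n$ with $Y'+\C\xi=Y'$ form a linear subspace. It is $P$-stable,
because $P$ is connected and so preserves $Y'$. It meets $\g_1$, and hence
contains a lowest weight vector of the $\fl$-module $\g_1$. This is a root
vector for a simple root $\alpha$ outside $\fl$, and it generates $\n_\alpha$
under $\p$. So $Y'$ is invariant under $\n_\alpha$, contrary to non-degeneracy.
\end{proof}

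\begin{proof}[Proof of Theorem \ref{finite}]
A non-zero element of $\Hom_R(K_r,\C_\eta)$ gives, by \eqref{hom}, a non-zero
$R$-linear map $N\to\C_\eta\otimes N$. So Lemma \ref{exp} and Proposition
\ref{noexp} show that $K_r$ is finite dimensional. Since $\Omega$ is connected,
the $R$-linear maps $K_r\to C^\infty(\Omega)$ are then the matrix coefficient
maps $u\mapsto\langle\xi,xu\rangle$, with $\xi\in K_r^*$ and $x\in\Omega$. Hence
\begin{equation}\label{dim}
\dim\cS_r(D)=\dim K_r<\infty .
\end{equation}
Each $\cS_r(D)$ is a $\g$-submodule. So every element of $\cS(D)$ is
$\g$-finite, and therefore polynomial. Lemma \ref{fin} gives the isomorphism.
For any $N$ in category $\cO$, the Harish-Chandra bimodule $\cL(N,N)$ is
finitely generated over $U(\g)$ on either side \cite[Kap.~6]{Ja}.

For the converse let $\g$ be simple and $|1|$-graded, so that $R=\C[\n]$. The
closures of the $L$-orbits in $\n$ are the rank varieties
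$0=Y_0\subset Y_1\subset\dots\subset\n$, and $Y_i+Y_1\subset Y_{i+1}$. Each
associated prime of $N$ defines one of them. If $D$ is degenerate, then either
$Y=\n$, or some associated prime defines a proper subvariety of $Y$. In both
cases there is an associated variety $Y_i$ with $Y_i+\eta\subset Y$ for
$0\neq\eta\in Y_1$. The support of $N$ thus contains an associated prime of
$\C_\eta\otimes N$, so $\Hom_R(N,\C_\eta\otimes N)\neq0$. This gives a symmetry
whose coefficients are multiples of $e^{\langle\eta,x\rangle}$. Its images under
dilations span an infinite dimensional space of symmetries of the same order.
\end{proof}

\begin{remark}\label{det}
Suppose that $\varphi$ is injective and $\dim V=\dim W$. Then $N$ has rank zero
over $R$, so $Y\neq\n$. An $R$-module $N'$ of codimension at least two has
$\Hom_R(N',R)=\Ext^1_R(N',R)=0$ \cite[Appendix IV]{Bj}. The resolution
$0\to M(W)\to M(V)\to N\to0$ then gives $\Hom_R(N',N)=0$. So $N$ is pure.
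\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
The first statement is in Proposition \ref{cons}. If $D$ is non-degenerate, then
every element of $\cS(D)$ is $\g$-finite, so the same proposition gives
$\cS(D)=H^0(X,\cN)$. Now take the cohomology of
\[
0\to\cD_{\mu\to\lambda}\to\cD_{\lambda\to\lambda}\to\cN\to0,
\]
and use $H^1(X,\cD_{\lambda\to\lambda})=0$.
\end{proof}

\section{Algebra of symmetries}

Here we prove Theorem \ref{alg}. If $P$ is maximal, then $D$ is non-degenerate
by Remark \ref{det}. Also $\nu$ is a sum of positive roots and a multiple of the
fundamental weight $\varpi$ defining $P$, so it is dominant.

\smallskip
(i) and (ii). Let $m$ be the ordinary order of $D$, and let $\cN^j$ be the image
of $\cD^j_{\lambda\to\lambda}$ in $\cN$. Orders add under composition, so there
are exact sequences
\[
0\to\cD^{j-m}_{\mu\to\lambda}\to\cD^j_{\lambda\to\lambda}\to\cN^j\to0 .
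\]
As $\nu$ is dominant, the first two sheaves have no higher cohomology, and so
neither has $\cN^j$. The space $H^0(X,\cN^j)$ consists of the classes of
symmetries of order at most $j$. Each of these therefore comes from an element
of $\cA_\lambda$ of order at most $j$, and
\[
\gr\cS(D)=H^0(T^*X,\cO)/\sigma H^0(T^*X,\cO(\nu))=H^0(Z,\cO_Z).
\]
This proves (i), and (ii) follows from \eqref{mult}.

\smallskip
(iii). We first show that $M(\lambda)$ is projective in the category $\cO^\p$ of
modules in $\cO$ on which $\fl$ acts locally finitely. Write
$\lambda+\rho=b\varpi+\rho_\fl$, where $\rho_\fl$ is half the sum of the
positive roots of $\fl$ and is orthogonal to $\varpi$. The Casimir element takes
the same value on $M(\lambda)$ and $M(\mu)$. This gives $\nu=2b\varpi$, so
$b>0$.

Let $E$ be the grading element. To compute $\Hom_\g(M(\lambda),B)$ for $B$ in
$\cO^\p$, we may replace $B$ by the direct summand on which the Casimir has the
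same generalised eigenvalue as on $M(\lambda)$ and $E$ has eigenvalues in
$\lambda(E)+\mathbb Z$. Suppose that one of these eigenvalues exceeds
$\lambda(E)$. Then $B$ has a highest weight $\kappa$ with
$\kappa+\rho=b'\varpi+\kappa_0+\rho_\fl$, where $b'>b$ and $\kappa_0$ is a
dominant weight of $[\fl,\fl]$. This gives $|\kappa+\rho|>|\lambda+\rho|$, which
is impossible. So $\n$ kills all vectors of weight $\lambda$, and
$\Hom_\g(M(\lambda),B)=\Hom_\fl(\C_\lambda,B)$ is exact in $B$. Hence
$M(\lambda)$ is projective, and so is $F\otimes M(\lambda)$ for every finite
dimensional $F$.

Put $F_0=H^0(X,\cE_\nu)$. Multiplication by these sections corresponds to a map
$f:F_0\otimes M(\lambda)\to M(\mu)$. It is induced from the evaluation
$F_0\to\C_{-\nu}$, and so it is onto. A finite dimensional submodule $F$ of
$H^0(X,\cD_{\mu\to\lambda})$ corresponds to a map
$F\otimes M(\lambda)\to M(\mu)$. By projectivity this factors through $f$, by a
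map $F\otimes M(\lambda)\to F_0\otimes M(\lambda)$. The components of the latter
are $\g$-finite endomorphisms of $M(\lambda)$, and so come from $\cA_\lambda$.
Thus each $T\in F$ is a sum $\sum A_i\phi_i$ with $A_i\in\cA_\lambda$ and
$\phi_i\in F_0$. By Theorem \ref{main} the kernel consists of the operators
$TD$, and (iii) follows.

\smallskip
(iv). By (i) and \eqref{gr}, it suffices to show that $S(\g)\to H^0(T^*X,\cO)$
is onto. In type $A$ this holds because the moment map is birational and its
image is normal \cite{KP1,BB}.

In the $|1|$-graded case $S^j(\g/\p)$ is a direct sum of irreducible $P$-modules
$A$. Regard a lowest weight vector of $A$ as an element of
$S^j(\nb)\subset S^j(\g)$. Since $\nb$ is abelian, it is a lowest weight vector
for $\g$. The $\g$-module it generates maps onto $A$, and therefore maps
non-trivially to $H^0(X,G\times_PA)$. This space is irreducible by the
Borel--Weil theorem, so the map is onto. \qed

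\section{The CR and quaternionic contact sub-Laplacians}

\begin{proof}[Proof of Theorem \ref{cr}]
The symbol of $D$ is the $k$th power of the Levi form on $\g_1$. This is a
quadratic form of rank $2n\geq4$, and so is irreducible. Its weight is
$-\theta$, where $\theta$ is the highest root. Hence $D$ is non-degenerate,
$\nu=k\theta$ is dominant, and Theorem \ref{alg} applies.

It remains to compute $m_F(0)-m_F(-k\theta)$. We may assume that the entries of
the highest weight of $F$ are integers with sum zero, since otherwise both terms
vanish. By the Gelfand--Tsetlin rule, $F$ has $GL(n)$-invariants only for the
stated highest weights. These invariants then have a basis indexed by the
intermediate rows $(x,0,\dots,0,-z)$ with $b\leq x\leq a$ and $d\leq z\leq c$,
and the corresponding weight is $(x-z)\theta$. So $m_F(j\theta)$ is the
multiplicity of the weight $2j$ in the $\mathfrak{sl}(2)$-module
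$S^{a-b}\C^2\otimes S^{c-d}\C^2$. Therefore $m_F(0)-m_F(-k\theta)$ counts the
summands $S^{2j}\C^2$ of this module with $j<k$. The Clebsch--Gordan rule
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qc}]
Let $\bV=\C^{2n+4}$, with symplectic form $\omega$, so that
$\g=S^2\bV\cong\g^*$. The points of $X$ are the isotropic planes
$U=\langle u_1,u_2\rangle$. A covector at $U$ is an element
\[
A=u_1\odot a_1+u_2\odot a_2,\qquad a_1,a_2\in U^\perp,
\]
and the symbol of $\Delta$ is $\omega(a_1,a_2)$. Thus $Z$ is reduced and
irreducible. By Theorem \ref{alg} we have $\gr\cS(\Delta)=H^0(Z,\cO_Z)$, and we
first compute this ring. The classical invariant theory used below may be found
in \cite{GW}.

Let $B$ be the variety of linearly independent quadruples $(u_1,u_2,a_1,a_2)$
which span an isotropic subspace. Since $n\geq2$, the map $B\to Z$ is dominant.
By the Borel--Weil theorem
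\[
H^0(B,\cO_B)=\bigoplus_\alpha F_\alpha\otimes S_\alpha\C^4
\]
as a $G\times GL(4)$-module, where $\alpha$ runs over the partitions with at
most four parts and $S_\alpha$ is the Schur functor. The map $B\to Z$ is
invariant under the changes of basis which preserve both $A$ and $U$. These form
a parabolic subgroup of $SO(4)$, so functions pulled back from $Z$ are
$SO(4)$-invariant. The invariants of $SO(4)$ in $S_\alpha\C^4$ form a line if
the four entries of $\alpha$ have the same parity, and vanish otherwise. So only
such $F_\alpha$ can occur in $H^0(Z,\cO_Z)$, each at most once.

They all do occur. The leading $j\times j$ minor of $A$, for $j\leq4$, is a
non-zero highest weight vector of weight $2\varpi_j$. Next,
\[
\Psi=u_1\wedge u_2\wedge a_1\wedge a_2
\]
depends only on $(U,A)$, and is quadratic in $A$. On $Z$ it is trace-free and
not identically zero. So its components span a copy of $F_{(1,1,1,1)}$ in degree
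two. Since $Z$ is reduced and irreducible, products of highest weight vectors
are non-zero. Products of minors give all $\alpha$ with even entries, and one
further factor from $\Psi$ gives all $\alpha$ with odd entries. This proves the
decomposition of $\cS(\Delta)$ and the statement about generators. It also shows
that the image of $U(\g)$ contains the even terms.

To see that it contains nothing else, consider the copy of
$\Lambda^2\bV=F_{(1,1)}\oplus\C$ in $S^2(\g)$ obtained by contracting two
factors with $\omega$. Map it to $U(\g)$ by symmetrisation. The summand
$F_{(1,1)}$ goes to zero in $\cS(\Delta)$, where it does not occur, and the
trivial summand goes to a scalar. So, for the filtration induced from $U(\g)$,
the graded algebra of the image is a quotient of $S(\g)/(\Lambda^2\bV)$.

Now $S^j(S^2\bV)$ is the sum of the $S_\alpha\bV$ with $|\alpha|=2j$ and all
parts even. It is spanned by its trace-free part together with the images of
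tensors containing a factor $\omega^{-1}$. Such an image vanishes if both
indices of $\omega^{-1}$ lie in the same factor $S^2\bV$, and otherwise it lies
in the ideal $(\Lambda^2\bV)$. The trace-free part is a sum of modules
$F_\alpha$ with even parts. Hence no other $F_\alpha$ occurs in the image of
$U(\g)$.

Finally, $\Delta_1$ commutes with $\Delta$. It is left invariant, so its class
is annihilated by $\nb$. It lies in the summand
$\Lambda^2\C^2\otimes\Lambda^2\C^{2n}$ of $S^2(\g_{-1})$, and is not a multiple
of $\Delta$. Modulo $\Delta$ this summand is an irreducible $\fl$-module of
lowest weight $-\varpi_4$. So the class of $\Delta_1$ is a non-zero element of
$F_{(1,1,1,1)}$.
\end{proof}

\begin{remark}
The function $\Psi$ is a square root of the fourth exterior power of $A$. The
extra symmetries thus reflect a double cover of the nilpotent orbit of Jordan
type $(2^4,1^{2n-4})$. For $n=2$ the image of the moment map is one of the
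non-normal orbit closures found by Kraft and Procesi \cite{KP2}. That covers of
orbits lead to algebras larger than primitive quotients of $U(\g)$ is familiar
in representation theory \cite{McG}.
\end{remark}

\section{Symmetries on curved geometries}

We prove Theorem \ref{curved} by comparing the symmetry equation with its flat
model, in the manner of Morimoto's theory of equations on filtered manifolds
\cite{Mo}.

Work locally, in a frame adapted to the geometry, and trivialise the density
bundles accordingly. Ordered monomials in the frame fields form a basis for the
differential operators over $C^\infty$. This gives a lift $u\mapsto\tilde u$ of
elements of $R$ to operators. By regularity, the graded algebra of operators for
the weighted order is $C^\infty\otimes R$, with functions central. The weighted
symbol of $\tilde D$ is $p\in R$, of weighted order $k$.

Choose a homogeneous basis $v_i$ of a graded complement to $Rp$ in $R$, with
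$v_i$ of weighted order $w_i$. Since $R$ is a domain, comparison of weighted
symbols shows that the $\tilde v_i$ with $w_i\leq r$ form a $C^\infty$-basis for
the operators of weighted order at most $r$, modulo those of the form
$T\tilde D$. So the class of $S=\sum_{w_i\leq r}f_i\tilde v_i$ is a symmetry
exactly when
\begin{equation}\label{sys}
\sum_iE_{ji}f_i=0\quad\text{for all }j,
\end{equation}
where the operators $E_{ji}$ are defined by
$\tilde D\circ f\tilde v_i\equiv\sum_j(E_{ji}f)\tilde v_j$.

Expand the left hand side of this congruence by the Leibniz rule. If derivatives
of total weighted order $a$ fall on $f$, the remaining operator has weighted
order at most $k-a+w_i$. It contributes to the coefficient of $\tilde v_j$ only
if $a\leq k+w_i-w_j$, and in the case of equality the contribution is computed
in $R$. Hence $E_{ji}$ has weighted order at most $k+w_i-w_j$, and its weighted
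symbol of that order is the operator $E^0_{ji}\in R$ of the flat model.

The module $K_r$ has generators $e_i$, of degrees $-w_i$, and homogeneous
relations $\sum_iE^0_{ji}e_i$. By \eqref{dim} it has finite dimension
$q=\dim\cS_r(D)$. Lift a homogeneous basis of $K_r$ to differential expressions
$U_1,\dots,U_q$ in the unknowns $f_i$. Any derivative of an $f_i$ agrees, up to
terms of lower degree, with a combination of the $U_a$ and of derivatives of the
left hand sides of \eqref{sys}. Degrees are bounded below by $-r$. So, by
induction, on solutions of \eqref{sys} each $f_i$ and each of its derivatives is
a linear combination of the $U_a(f)$, with smooth coefficients independent of
the solution.

In particular the $q$ functions $U_a(f)$ satisfy a closed linear first order
system. If they vanish at a point, then the class of $S$ vanishes nearby. The
same argument applies around every point, so the set on which the class of $S$
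vanishes locally is closed as well as open. By connectedness, $S$ is then
locally of the form $T\tilde D$ everywhere. The operators $T$ are unique, so
they patch together, and $S$ is trivial. Therefore
$\dim\cS_r(\tilde D)\leq q$. \qed

\begin{thebibliography}{99}

\bibitem{BG} X. Bekaert and M. Grigoriev, \emph{Higher order singletons,
partially massless fields and their boundary values in the ambient approach},
Nuclear Phys. B 876 (2013), 667--714.

\bibitem{Bj} J.-E. Bj\"ork, \emph{Analytic $\mathcal D$-modules and
applications}, Kluwer, 1993.

\bibitem{BB} W. Borho and J.-L. Brylinski, \emph{Differential operators on
homogeneous spaces I}, Invent. Math. 69 (1982), 437--476.

\bibitem{Br} B. Broer, \emph{Line bundles on the cotangent bundle of the flag
variety}, Invent. Math. 113 (1993), 1--20.

\bibitem{CS} A. \v Cap and J. Slov\'ak, \emph{Parabolic geometries I}, Amer.
Math. Soc., 2009.

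\bibitem{Ea} M. Eastwood, \emph{Higher symmetries of the Laplacian}, Ann. of
Math. 161 (2005), 1645--1665.

\bibitem{EL} M. Eastwood and T. Leistner, \emph{Higher symmetries of the square
of the Laplacian}, IMA Vol. Math. Appl. 144, Springer, 2008, 319--338.

\bibitem{GW} R. Goodman and N. R. Wallach, \emph{Symmetry, representations, and
invariants}, Springer, 2009.

\bibitem{GG} A. R. Gover and C. R. Graham, \emph{CR invariant powers of the
sub-Laplacian}, J. Reine Angew. Math. 583 (2005), 1--27.

\bibitem{GS} A. R. Gover and J. \v Silhan, \emph{Higher symmetries of the
conformal powers of the Laplacian on conformally flat manifolds}, J. Math. Phys.
53 (2012), 032301.

\bibitem{IMV} S. Ivanov, I. Minchev and D. Vassilev, \emph{Quaternionic contact
Einstein structures and the quaternionic contact Yamabe problem}, Mem. Amer.
Math. Soc. 231 (2014).

\bibitem{Ja} J. C. Jantzen, \emph{Einh\"ullende Algebren halbeinfacher
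Lie-Algebren}, Springer, 1983.

\bibitem{Jo} A. Joseph, \emph{A surjectivity theorem for rigid highest weight
modules}, Invent. Math. 92 (1988), 567--596.

\bibitem{KP1} H. Kraft and C. Procesi, \emph{Closures of conjugacy classes of
matrices are normal}, Invent. Math. 53 (1979), 227--247.

\bibitem{KP2} H. Kraft and C. Procesi, \emph{On the geometry of conjugacy
classes in classical groups}, Comment. Math. Helv. 57 (1982), 539--602.

\bibitem{LS1} T. Levasseur and J. T. Stafford, \emph{Rings of differential
operators on classical rings of invariants}, Mem. Amer. Math. Soc. 81 (1989).

\bibitem{LS2} T. Levasseur and J. T. Stafford, \emph{Higher symmetries of powers
of the Laplacian and rings of differential operators}, Compos. Math. 153 (2017),
678--716.

\bibitem{Ma} H. Matumoto, \emph{The homomorphisms between scalar generalized
Verma modules associated to maximal parabolic subalgebras}, Duke Math. J. 131
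(2006), 75--118.

\bibitem{Maz} V. Mazorchuk, \emph{The tale of Kostant's problem},
arXiv:2308.02839.

\bibitem{McG} W. M. McGovern, \emph{Completely prime maximal ideals and
quantization}, Mem. Amer. Math. Soc. 108 (1994).

\bibitem{Mi} J.-P. Michel, \emph{Higher symmetries of the Laplacian via
quantization}, Ann. Inst. Fourier 64 (2014), 1581--1609.

\bibitem{MRS} J.-P. Michel, F. Radoux and J. \v Silhan, \emph{Second order
symmetries of the conformal Laplacian}, SIGMA 10 (2014), 016.

\bibitem{Mo} T. Morimoto, \emph{Lie algebras, geometric structures and
differential equations on filtered manifolds}, Adv. Stud. Pure Math. 37 (2002),
205--252.

\bibitem{SS} P. Somberg and J. \v Silhan, \emph{Higher symmetries of symplectic
Dirac operator}, arXiv:1803.06970.

\bibitem{Vl} Z. Vlas\'akov\'a, \emph{Symmetries of CR sub-Laplacian},
arXiv:1201.6219.

\end{thebibliography}

\end{document}
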